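\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Globalization of quadratic comparisons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lebedeva, Petrunin, and Zolotov that nonnegative curvature is the only nontrivial quadratic four-point condition that passes from local to global in length spaces.
\end{abstract}

\section{Introduction}

\paragraph{Quadratic conditions.}
By an \emph{array} we mean an ordered quadruple $\bx=(x_1,x_2,x_3,x_4)$ of points in a metric space, not necessarily distinct.
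A \emph{quadratic inequality} has the form
\[F(\bx)=\sum_{i<j}a_{ij}\cdot|x_i-x_j|^2\ge0\]
with real coefficients $a_{ij}$.
A \emph{quadratic condition} is a family of such inequalities, possibly infinite;
equivalently, it confines the six squared distances to a closed convex cone.

A condition \emph{holds} in a space if every array there satisfies it, and it \emph{holds locally} if it holds in some neighborhood of each point.
It is \emph{trivial} if it holds in all length spaces, or in no length space with more than one point.
The following theorem is due to Nina Lebedeva, Anton Petrunin, and Vladimir Zolotov \cite{LPZ};
we prove it in Section~\ref{sec:glob}.

\begin{mainthm}
Suppose a nontrivial quadratic condition holds in every compact length space in which it holds locally.
Then it holds in a length space $X$ if and only if $X$ has nonnegative curvature in the sense of Alexandrov.
\end{mainthm}

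In \cite{LPZ} the hypothesis is imposed on all length spaces; we need only the compact ones.
The proof is the same whether or not length spaces are required to be complete.

\paragraph{Auxiliary result.}
Most of the work goes into the next statement, which is proved in Section~\ref{sec:hyp}.
Circles always carry their length metrics, and $\HH^2$ denotes the hyperbolic plane.

\begin{proposition}\label{prop:key}
Let $X$ be a length space that does not have nonnegative curvature.
Then there is $\delta>0$ with the following property:
every quadratic inequality that holds in $X$ and in all circles also holds for all arrays of diameter at most $\delta$ in $\HH^2$.
\end{proposition}

\paragraph{Earlier work.}
The only earlier proof of the theorem that we know is the original one, and we keep several of its ideas.
These are testing the condition on circles, small hyperbolic arrays, and graphs;
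splitting an inequality into one of negative type and a three-point remainder;
and measuring errors by the product of the three weights.
The telescoping sum in Section~\ref{sec:alex} is also taken from \cite[Section 5]{LPZ};
it develops arguments of Takashi Sato \cite{sato} and of Lebedeva and Petrunin \cite{LP2010}.
No result of these papers is assumed.

The simplification comes from four changes.
\begin{itemize}
\item In Section~\ref{sec:normal}, we look at the signs of the coefficients $a_{ij}$.
This replaces the associated forms and the Wald-type embedding theorem of \cite[Sections 2--4]{LPZ}.
\item In Section~\ref{sec:alex}, one point and one geodesic yield an explicit estimate for all weights at once.
This replaces the characterization of nonnegative curvature by a single inequality, together with the limit argument and its three cases \cite[Sections 5 and 6]{LPZ}.
\item In Section~\ref{sec:glob}, we pass from $\HH^2$ straight to the tripod.
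Thus Wald's theorem for curvature at least $-1$ and the approximation of graphs by manifolds are not needed.
\item In Section~\ref{sec:hyp}, one use of polar coordinates replaces Kirszbraun's theorem, the angle and area estimates, and the simultaneous diagonalization of \cite[Section 7]{LPZ}.
\end{itemize}

\paragraph{Background.}
The \emph{model angle} at a vertex of a triple of points is the corresponding angle in the plane triangle with the same side lengths.
A length space has \emph{nonnegative curvature} if the three model angles at $x_4$ add up to at most $2\pi$ for every array with $x_4\notin\{x_1,x_2,x_3\}$.
Geodesics are assumed to be minimizing.
We use two textbook facts.
\begin{itemize}
\item[(A)] Every length space $X$ is a subspace of a complete geodesic space, its ultrapower, in which the distances of each array are limits of the distances of arrays in $X$; see \cite{petrunin}.
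In particular, the same quadratic inequalities hold in both spaces.
\item[(B)] A complete geodesic space has nonnegative curvature provided that the function $t\mapsto|p-\gamma(t)|^2-t^2$ is concave for every point $p$ and every unit-speed geodesic $\gamma$.
This is the point-on-side comparison \cite[8.14]{AKP}.
\end{itemize}

\section{Normal form}\label{sec:normal}

By \emph{weights} we mean a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of positive numbers with sum $1$.
Set
\[L_\lambda(\bx)=\sum_{i\le3}\lambda_i\cdot|x_i-x_4|^2-\sum_{i<j\le3}\lambda_i\lambda_j\cdot|x_i-x_j|^2.\]
In the Euclidean plane,
\begin{equation}\label{eq:plane}
L_\lambda(\bx)=|\lambda_1x_1+\lambda_2x_2+\lambda_3x_3-x_4|^2\ge0.
\end{equation}
The next lemma is a special case of an inequality of Urs Lang, Viktor Schroeder, and Karl-Theodor Sturm \cite{LS,sturm}.

\begin{lemma}\label{lem:LSS}
The inequality $L_\lambda\ge0$ holds in every space of nonnegative curvature.
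\end{lemma}

\begin{proof}
If $x_4\in\{x_1,x_2,x_3\}$, then the array is isometric to a plane one.
Otherwise, increase the three model angles at $x_4$, keeping each at most $\pi$, until their sum is $2\pi$.
Laying them around a point, we get a plane array $\by$ with $|y_i-y_4|=|x_i-x_4|$ and $|y_i-y_j|\ge|x_i-x_j|$.
Hence $L_\lambda(\bx)\ge L_\lambda(\by)\ge0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose a quadratic inequality $F\ge0$ holds in all circles, but not in all metric spaces.
Then, after renumbering the points and multiplying $F$ by a positive constant,
\[F=L_\lambda+R.\]
Here $\lambda$ is a triple of weights, and $R$ is a linear combination of the squared distances between $x_1$, $x_2$, $x_3$ that is nonnegative in every metric space.
\end{lemma}

The signs of the coefficients were used to study quadratic inequalities in $\mathrm{CAT}(0)$ spaces by Tetsu Toyoda \cite[Section 1.2]{toyoda}.
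The two sign patterns below, the four-cycle and the tripod, also appear in the work of Lebedeva and Petrunin on graph comparison \cite{LP2022}.

\begin{proof}
Any array on the line embeds in a long circle.
So $F\ge0$ on the line and, adding over the two coordinates, in the plane.
Fix an array $\bx$ with $F(\bx)<0$, and write $d_{ij}=|x_i-x_j|$.
Call a pair $\{i,j\}$ \emph{negative} if its coefficient is negative.

\emph{No coefficient vanishes.}
If, say, $a_{34}=0$, draw the triangles $x_1x_2x_3$ and $x_1x_2x_4$ in the plane on a common side.
This gives a plane array with $F<0$, which is impossible.

\emph{No two negative pairs are disjoint.}
Suppose, say, $a_{13},a_{24}<0$.
Choose a circle and points $y_1,y_2,y_3,y_4$ that cut it into consecutive arcs of lengths $d_{12}$, $d_{23}$, $d_{34}$, $d_{41}$.
By the triangle inequality, these four distances are the same for $\by$ as for $\bx$, while $|y_1-y_3|\ge d_{13}$ and $|y_2-y_4|\ge d_{24}$.
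Hence $F(\by)\le F(\bx)<0$, which is impossible.

\emph{No index lies in three negative pairs.}
Otherwise $F<0$ for the array on the line that has this point at $1$ and the others at $0$.

It follows that all negative pairs lie in one triple of indices, say $\{1,2,3\}$.
The numbers $\lambda_i=a_{i4}$ are then positive, and we normalize their sum to be $1$.
The difference $R=F-L_\lambda$ does not involve $x_4$.
Finally, any three points $x_1,x_2,x_3$ of a metric space can be placed isometrically in the plane.
Taking $x_4=\sum_{i\le3}\lambda_ix_i$ there, we get $R=F\ge0$ by \eqref{eq:plane}.
\end{proof}

\section{Failure of comparison}\label{sec:alex}

Here is a converse to Lemma~\ref{lem:LSS}.
The point is that $\varepsilon$ does not depend on the weights.

\begin{lemma}\label{lem:fail}
Let $X$ be a complete geodesic space that does not have nonnegative curvature.
Then there is $\varepsilon>0$ such that, for any weights $\lambda$, some array $\bx$ in $X$ satisfies
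\[L_\lambda(\bx)<-\varepsilon\cdot\lambda_1\lambda_2\lambda_3\cdot(\diam\bx)^2.\]
\end{lemma}

\begin{proof}
By (B), there are a point $p$, a unit-speed geodesic $\gamma$, and a small $\kappa\in(0,1]$ such that $|p-\gamma(t)|^2-(1+\kappa)t^2$ is not concave.
This function dips below one of its chords, so after subtracting an affine function it has an interior local minimum.
Shift the parameter so that the minimum is at $t=0$, and set $z=\gamma(0)$.
Then, for some real $b$ and $r>0$,
\begin{equation}\label{eq:parabola}
|p-\gamma(t)|^2\ge|p-z|^2+bt+(1+\kappa)t^2\qquad\text{if }|t|\le r.
\end{equation}
In particular, $p\ne z$.
Rescaling $X$ and decreasing $r$, we may assume that $|p-z|=1$ and $r\le1$.
Set
\[c=\kappa r^2\le1,\qquad \eta=c^2/100,\qquad\varepsilon=\eta^2/4.\]

Suppose the conclusion fails for some $\lambda$. Then
\begin{equation}\label{eq:almost}
L_\lambda\ge-\eta^2\cdot\lambda_1\lambda_2\lambda_3
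\end{equation}
for all arrays in the closed unit ball around $z$.
Write
\[\lambda=\bigl(\alpha(1-\beta),\ (1-\alpha)(1-\beta),\ \beta\bigr)
\quad\text{and}\quad
\mu=\alpha(1-\alpha)=\frac{\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}.\]
Take $x_1=\gamma(-(1-\alpha)r)$ and $x_2=\gamma(\alpha r)$, and consider the function
\[f(x)=\alpha\cdot|x-x_1|^2+(1-\alpha)\cdot|x-x_2|^2-\mu r^2.\]
We have $f(z)=0$, and \eqref{eq:parabola} gives $f(p)\ge1+c\mu$.
Expanding the definitions,
\[L_\lambda(x_1,x_2,x,y)=(1-\beta)\cdot f(y)-\beta(1-\beta)\cdot f(x)+\beta\cdot|x-y|^2.\]
Since $\lambda_1\lambda_2\lambda_3=\mu\beta(1-\beta)^2$, for $x$ and $y$ in the ball inequality \eqref{eq:almost} reads
\begin{equation}\label{eq:step}
f(x)-\frac{f(y)}{\beta}\le\frac{|x-y|^2}{1-\beta}+\eta^2\mu(1-\beta).
\end{equation}

Given an integer $k\ge1$, divide a geodesic from $p$ to $z$ by points $p=y_0,\dots,y_k=z$ so that
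\[|y_j-y_{j+1}|=\frac{\beta^j(1-\beta)}{1-\beta^k}.\]
Apply \eqref{eq:step} to $(y_j,y_{j+1})$, divide by $\beta^j$, and add over $j=0,\dots,k-1$.
The left-hand sides telescope, and we obtain
\[1+c\mu\le f(p)\le\frac1{1-\beta^k}+\frac{\eta^2\mu(1-\beta^k)}{\beta^{k-1}}.\]
Therefore,
\begin{equation}\label{eq:main}
c\le\frac{\beta^k}{\mu(1-\beta^k)}+\frac{\eta^2}{\beta^{k-1}}\qquad\text{for all }k\ge1.
\end{equation}

Assumption \eqref{eq:almost} is unchanged when the weights are permuted, so any weight may serve as $\beta$.
Denote the weights in increasing order by $u\le v\le w$.
For $\beta=u$ and $k=1$, inequality \eqref{eq:main} gives
\[c\le\frac uv+\frac uw+\eta^2\le\frac{2u}v+\frac c2,\]
so $u/v\ge c/4$.
Now take $\beta=w$; then $\mu=uv/(u+v)^2\ge u/(4v)\ge c/16$.
Choose $k$ so that $\beta^k\le\eta<\beta^{k-1}$.
This time \eqref{eq:main} gives
\[c\le\frac{16\eta}{c(1-\eta)}+\eta\le\frac{16c}{99}+\frac c{100},\]
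a contradiction.
\end{proof}

\section{Globalization}\label{sec:glob}

We now derive the theorem from Proposition~\ref{prop:key}, whose proof is independent of this section.

\begin{proof}[Proof of the main theorem]
The condition holds in a length space with more than one point, so by (A) it holds in a nondegenerate segment.
Thus it holds locally, and hence globally, in every circle.
By Lemmas \ref{lem:LSS} and \ref{lem:normal}, it holds in every space of nonnegative curvature.

Suppose it also holds in a length space that does not have nonnegative curvature.
By Proposition~\ref{prop:key}, it holds locally in $\HH^2$.
Closed discs in $\HH^2$ are compact and convex, so it holds in each of them, and therefore in $\HH^2$.

Next, it holds in the \emph{tripod}, the tree made of three rays with a common origin.
Indeed, draw three rays in $\HH^2$ from one point at angles $2\pi/3$.
Take points on two of them at distances $s$ and $t$ from the origin, and let $d$ be the distance between these points.
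By the law of cosines,
\[e^d\ge\cosh d\ge\cosh s\cdot\cosh t\ge e^{s+t}/4,\]
so $s+t-\ln4\le d\le s+t$.
Hence every array in the tripod is a limit of rescaled arrays in $\HH^2$.
Quadratic inequalities survive rescaling and limits.

Finally, given any metric space with at most four points, join each pair of its points by an edge whose length is their distance.
The resulting graph is a compact length space that contains the given space isometrically.
Its vertices have degree at most $3$, so it is locally isometric to subsets of the tripod.
The condition thus holds in the graph.
So it holds in all metric spaces, contrary to nontriviality.
\end{proof}

\section{Hyperbolic arrays}\label{sec:hyp}

Identify $\HH^2$ with the Euclidean plane by polar coordinates $(\rho,\theta)$ around a chosen point.
Write $d(v,w)$ for the hyperbolic distance, $|v-w|$ for the Euclidean one, and $v\wedge w$ for the determinant of two vectors.
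We need the following standard estimate:
\begin{equation}\label{eq:polar}
0\le d(v,w)^2-|v-w|^2\le(v\wedge w)^2\qquad\text{if }|v|,|w|\le1.
\end{equation}
To check it, recall that the hyperbolic metric is $d\rho^2+\sinh^2\!\rho\cdot d\theta^2$.
The lower bound follows from $\sinh\rho\ge\rho$.
For the upper bound, note that $\sinh^2\!\rho\le\rho^2+\rho^4$ if $\rho\le1$, and that $\rho^2\theta'=v\wedge w$ along the path $t\mapsto(1-t)v+tw$, $t\in[0,1]$.
So the squared hyperbolic speed of this path is at most $|v-w|^2+(v\wedge w)^2$.

Lemma~\ref{lem:fail} will force the remainder $R$ to be large enough to absorb the error in \eqref{eq:polar}.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By (A), we may assume that $X$ is complete and geodesic.
Take $\varepsilon$ from Lemma~\ref{lem:fail} and set
\[\delta=(1+12/\varepsilon)^{-1/2}<1.\]

Let $F\ge0$ hold in $X$ and in all circles.
We may assume that $F=L_\lambda+R$ as in Lemma~\ref{lem:normal}, and that $\lambda_3\ge\frac13$.
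On plane triples $(v_1,v_2,0)$ we can write
\[R=A\cdot|v_1|^2+2B\cdot\langle v_1,v_2\rangle+C\cdot|v_2|^2,\]
where $-B$ is the coefficient of $|x_1-x_2|^2$ in $R$.
Swapping the indices $1$ and $2$ if necessary, assume that $A\ge C$.
Since $R\ge0$, the form $q(s,t)=As^2+2Bst+Ct^2$ is nonnegative; hence $C\ge0$ and $|B|\le A$.
Every triple embeds in the plane, so $R(\bx)\le4A\cdot(\diam\bx)^2$ for any array $\bx$.

In $X$ we have $-L_\lambda\le R$.
Applied to the array from Lemma~\ref{lem:fail}, this gives $\varepsilon\cdot\lambda_1\lambda_2\lambda_3<4A$.
Consequently, the coefficient $a_{12}=-\lambda_1\lambda_2-B$ of $F$ satisfies
\begin{equation}\label{eq:coef}
|a_{12}|\le(12/\varepsilon+1)\cdot A=A/\delta^2.
\end{equation}

Now let $\bx$ be an array of diameter at most $\delta$ in $\HH^2$.
Polar coordinates around $x_3$ turn it into a plane array $\bv=(v_1,v_2,0,v_4)$.
Rotate the axes so that $v_1=(s,h)$ and $v_2=(t,0)$ in Cartesian coordinates.
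By \eqref{eq:plane},
\[F(\bv)\ge R(\bv)=q(s,t)+q(h,0)\ge Ah^2.\]
Compare $F(\bx)$ with $F(\bv)$ term by term, using \eqref{eq:polar}.
The distances from the third point are the same in both arrays.
The distances from the fourth point are at least as large in $\bx$ as in $\bv$, and their coefficients $\lambda_i$ are positive.
The one remaining squared distance changes by at most $(v_1\wedge v_2)^2=t^2h^2\le\delta^2h^2$.
By \eqref{eq:coef}, we conclude that
\[F(\bx)\ge Ah^2-|a_{12}|\cdot\delta^2h^2\ge0.\qedhere\]
\end{proof}

\section{Remarks}

It is enough to assume globalization for just two spaces: the unit circle and $\HH^2$.
Other circles are obtained by rescaling, and the graph in Section~\ref{sec:glob} can be avoided as follows.
Suppose $F=L_\lambda+R$ is nonnegative in the tripod, and let $\bx$ be any array.
Choose a triple $y_1,y_2,y_3$ in the tripod isometric to $x_1,x_2,x_3$.
The closed balls with centers $y_i$ and radii $|x_i-x_4|$ meet pairwise.
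Being subtrees, they have a common point $y_4$, and then $F(\bx)\ge F(\by)\ge0$.

Lemmas \ref{lem:LSS} and \ref{lem:fail}, together with (A), show that each single inequality $L_\lambda\ge0$ characterizes nonnegative curvature among length spaces.
This recovers the statement on inequalities of type $(3,1)$ in \cite[Section 5]{LPZ}.
The embedding theorem of that paper and its results on nonpositive curvature play no role here and are not reproved.

\begin{thebibliography}{9}

\bibitem{AKP}
S. Alexander, V. Kapovitch, and A. Petrunin.
\textit{Alexandrov geometry: foundations}.
Grad. Stud. Math. 236, Amer. Math. Soc., 2024.

\bibitem{LS}
U. Lang and V. Schroeder.
Kirszbraun's theorem and metric spaces of bounded curvature.
\textit{Geom. Funct. Anal.} 7 (1997), 535--560.

\bibitem{LP2010}
N. Lebedeva and A. Petrunin.
Curvature bounded below: a definition a la Berg--Nikolaev.
\textit{Electron. Res. Announc. Math. Sci.} 17 (2010), 122--124; arXiv:1008.3318.

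\bibitem{LP2022}
N. Lebedeva and A. Petrunin.
Graph comparison meets Alexandrov.
arXiv:2212.08016, 2022.

\bibitem{LPZ}
N. Lebedeva, A. Petrunin, and V. Zolotov.
Quadratic metric comparisons.
arXiv:2512.03353, 2025.

\bibitem{petrunin}
A. Petrunin.
\textit{Pure metric geometry}.
SpringerBriefs in Mathematics, Springer, 2023.

\bibitem{sato}
T. Sato.
An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality.
\textit{Arch. Math.} 93 (2009), 487--490.

\bibitem{sturm}
K.-T. Sturm.
Metric spaces of lower bounded curvature.
\textit{Exposition. Math.} 17 (1999), 35--47.

\bibitem{toyoda}
T. Toyoda.
An intrinsic characterization of five points in a CAT(0) space.
\textit{Anal. Geom. Metr. Spaces} 8 (2020), 114--165; arXiv:1907.09074.

\end{thebibliography}

\end{document}
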